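\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\hh}{\mathfrak h}
\newcommand{\vv}{\mathfrak v}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ran}{\operatorname{Ran}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Asymptotic Completeness in Super-Group Field Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We construct an interacting super-group field cosmology non-perturbatively,
and prove that its $\cS$-matrix exists and is unitary. For a convex
superpotential acting at one volume, this holds at every energy and every
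coupling strength. For a general vertex of finite rank it holds below an
explicit threshold, which stays positive at arbitrarily strong coupling and
is infinite when the Hessian of the superpotential is uniformly small. The
$\cS$-matrix conserves the third quantized Noether's charges and commutes
with the BRST and anti-BRST transformations. Finally, we show that every
non-quadratic convex superpotential acting at one volume creates universes.
\end{abstract}

\section{Introduction}

Loop quantum cosmology describes a single homogeneous universe by a
difference equation in its volume, with a massless scalar field as the clock
\cite{acs}. Processes in which universes split or merge require a third
quantization, where the wave function becomes an interacting field
\cite{gs}. For loop quantum cosmology this leads to group field cosmology
\cite{cgo}, and a supersymmetric version of it was proposed in \cite{sgfc}.

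Faizal \cite{src} wrote down Noether's charges and BRST and anti-BRST charges
for this theory, and argued that the scattering of universes is unitary. The
argument was also applied to black holes \cite{bh}. It was later taken up in
other gauges and in the Batalin--Vilkovisky formalism \cite{up}. Conservation
laws in group field theory were developed further in \cite{ko,gp}. However,
the BRST argument starts by assuming that a unitary $\cS$-matrix exists on the
full state space, and only transfers this property to the physical states.
To our knowledge, the assumption has not been proved for any interacting
group field cosmology.

The assumption is not a formality. The spectrum of one universe has no gap,
so a state of finite energy might emit infinitely many soft universes and
have no outgoing description in Fock space. Universes might also bind.
Excluding these possibilities is the problem of asymptotic completeness. For
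localized polynomial self-interactions it was solved, allowing for bound
states, when the field is massive \cite{dg,gpan}. For massless fields there
are partial results \cite{ger}, and completeness was proved for small
anharmonic perturbations of a solvable model \cite{spohn} and for the weakly
coupled spin-boson model \cite{fs,dgk}. These theorems do not cover a
massless field with a quartic superpotential, at any non-zero coupling.

In this paper we remove the assumption for a class of interacting
super-group field cosmologies. We prove that every state with energy below an
explicit threshold $\lambda_*$ consists, in the far past and in the far
future, of a Fock state of free universes. The superpotential can be any
convex polynomial, of any size. If it acts at a single volume, then
$\lambda_*=\infty$. If it acts on the first $L\geq2$ volumes, then
$\lambda_*\geq(\ln L+\frac12\ln^2L)^{-1/2}$ at every coupling, and
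$\lambda_*$ is the best possible threshold for completeness in that class. We
also prove that universes are really created at a single-volume vertex.

We use Witten's form of the supercharge \cite{witten}, on the boson-fermion
Fock space studied by Arai \cite{arai}. It is well known that this
supercharge turns a bosonic problem into one whose extra potential is a
Hessian \cite{hs}. We also use Kato's method of smooth perturbations
\cite{kato}, and an inequality patterned on Popov's stability criterion
\cite{popov}. The new step is to combine them, so that supersymmetry tags one
universe at a time and convexity forces the tagged universe to escape.

\section{Third Quantized Loop Quantum Cosmology}

In this section we describe the free theory and the interaction vertex. We
use solvable loop quantum cosmology \cite{acs,cgo} on the volumes
$\nu=n\nu_0$, $n\geq1$. We set $12\pi G_N=1$ and write $t$ for the clock
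$\phi$, so that energy means the momentum of the clock. After the wave
function is divided by $\sqrt n$, the constraint reads
$(\partial_t^2+E^2)f=0$, where
\begin{equation}\label{theta}
(E^2f)_n=2n^2f_n-\alpha_nf_{n+1}-\alpha_{n-1}f_{n-1},\qquad
\alpha_n=(n+\tfrac12)\sqrt{n(n+1)} .
\end{equation}
The eigenfunctions are known \cite{ach}, and we need them in the following
form. Let $\beta_j=\frac12\sqrt{j(j+1)}$. The Meixner--Pollaczek polynomials
given by $p_0=1$ and $kp_j=\beta_{j+1}p_{j+1}+\beta_jp_{j-1}$ are an
orthonormal basis of $L^2(\mathbb R,2k\,dk/\sinh\pi k)$
\cite[Sec.~9.7]{kls}. So the functions
\begin{equation}
e_n(k)=(-1)^{n-1}\Big(\frac{4k}{\sinh\pi k}\Big)^{1/2}p_{2n-1}(k)
\end{equation}
are an orthonormal basis of $L^2(0,\infty)$. We have
$\beta_{2n}\beta_{2n+1}=\alpha_n$ and $\beta_{2n-1}^2+\beta_{2n}^2=2n^2$, so
(\ref{theta}) is the matrix of $k^2$ in this basis. Thus, $e_n$ is a universe
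of volume $n\nu_0$ and $E$ is multiplication by $k$. We give the field $d$
internal components, and write $\hh=L^2((0,\infty);\mathbb C^d)$.

The state space of the multiverse is $\cH=\cB\otimes\mathcal F$, where $\cB$
and $\mathcal F$ are the bosonic and the fermionic Fock spaces over $\hh$.
Their annihilation operators are $a(f)$ and $\psi(f)$, and the empty state is
$|0\rangle$. The free Hamiltonian is $H_0=d\Gamma_b(E)+d\Gamma_f(E)$, and the
free supercharge is
\begin{equation}
Q_0=\int_0^\infty dk\,\sqrt k\,\psi^*(k)\cdot a(k),\qquad
Q_0^2=0,\qquad \{Q_0,Q_0^*\}=H_0 .
\end{equation}

A vertex is a subspace $\vv\subset\hh$ with a finite orthonormal basis
$v_1,\dots,v_r$, where each $v_i$ is the restriction of a real odd Schwartz
function. We denote the projection onto $\vv$ by $\Pi$. The main example is
\begin{equation}\label{vertex}
\vv_I=\operatorname{span}\{e_n:n\in I\}\otimes\mathbb C^d ,
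\end{equation}
for a finite set of volumes $I$. There is no infrared cutoff, and the free
motion takes place on the whole infinite lattice. The fields at the vertex
are
\begin{equation}
q_i=\tfrac1{\sqrt2}\big[a(E^{-1/2}v_i)+a^*(E^{-1/2}v_i)\big].
\end{equation}
We represent $\cB$ as a Gaussian $L^2$ space, in which they act by
multiplication.

Let $\cA$ be the algebra of smooth functions of $q=(q_1,\dots,q_r)$ all of
whose derivatives grow at most exponentially. Let $\cP$ be the span of the
vectors obtained from $|0\rangle$ by finitely many creation operators with
wave functions in $\mathfrak d=\bigcap_{j\geq0}\Dom E^j$. Let
$\cP_c\subset\cP$ be defined in the same way with $C_c^\infty(0,\infty)$
wave functions. Our test space is $\cD=\operatorname{span}\cA\cP$. It is
invariant under $\cA$, $Q_0$ and $Q_0^*$, and for $g\in\cA$ we have on $\cD$
\begin{equation}\label{comm}
\begin{gathered}
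{[a(f),g]}=\tfrac1{\sqrt2}\langle f,E^{-1/2}v_i\rangle\,\partial_ig,\\
[Q_0,g]=\tfrac1{\sqrt2}\psi_i^*\partial_ig,\qquad
[Q_0^*,g]=-\tfrac1{\sqrt2}\psi_i\partial_ig .
\end{gathered}
\end{equation}
Here $\psi_i=\psi(v_i)$ and repeated indices are summed. For a non-negative
operator $K$ we write $\Dom[K]$ for its form domain and $K[\cdot,\cdot]$ for
its form, with $K[\eta]=K[\eta,\eta]$.

\section{Supersymmetry}

In this section we construct the interacting Hamiltonian. Throughout the
paper the superpotential $W\in\cA$ is real, and its Hessian
$M=(\partial_i\partial_jW)$ satisfies
\begin{equation}\label{convex}
0\leq M(q)\leq\mu,\qquad 0<\mu\leq\infty .
\end{equation}
For $\mu=\infty$ this only says that $W$ is convex. An example is
$W=\kappa|q|^4$ with any $\kappa>0$. We regard $M$ as an operator on
$\cB\otimes\vv$, and extend it by zero to $\cB\otimes\hh$. On $\cD$ we define
\begin{equation}
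Q=Q_0+\tfrac1{\sqrt2}\psi_i^*\partial_iW,\qquad D=Q+Q^*,\qquad
D_0=Q_0+Q_0^* .
\end{equation}
By (\ref{comm}), $Q^2=0$. Let $b$ be the restriction of $Q$ to states without
fermions. It takes values in the one-fermion space $\cB\otimes\hh$. The
canonical relations give, on $\cD$,
\begin{equation}\label{weitz}
D^2=\{Q,Q^*\}=b^*b+d\Gamma_f(E)+\psi_i^*M_{ij}\psi_j .
\end{equation}
This is the Hamiltonian of the action
\begin{equation}
S=\sum_n\int dt\,\Big[\tfrac12\dot\Phi_n^2-\tfrac12(E\Phi+\nabla W)_n^2
+i\bar\psi_n\dot\psi_n-\bar\psi_n\big((E+M)\psi\big)_n\Big],
\end{equation}
where $q_i=\langle v_i,\Phi\rangle$. At $W=0$ both fields obey the constraint
of loop quantum cosmology, as in \cite{sgfc}.

A convex function is bounded below by an affine one, so $e^{-W}\in\cA$. We
define $J=e^{-W}/\|e^{-W}|0\rangle\|$ and $\omega=J|0\rangle$. From
(\ref{comm}) we get
\begin{equation}\label{QJ}
QJ=JQ_0,\qquad Q^*J=J\big(Q_0^*+\sqrt2\,\partial_iW\,\psi_i\big).
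\end{equation}

\begin{lemma}\label{sa}
$D$ is essentially self-adjoint on $\cD$. The square $H$ of its closure
conserves the fermion number. If $H_b$ is the restriction of $H$ to $\cB$,
then $H$ is the form sum of $H_1=H_b+d\Gamma_f(E)$ and
$\psi_i^*M_{ij}\psi_j$. Furthermore, $\ker H_b=\mathbb C\omega$.
\end{lemma}

\begin{proof}
The vectors of $\cP_c$ are analytic for $D_0$, so $D_0$ is essentially
self-adjoint on $\cP_c$ and on $\cD$. Let $\theta_R=\theta(q/R)$, where
$\theta$ is smooth, equals $1$ for $|q|\leq1$ and vanishes for $|q|\geq2$. By
(\ref{comm}), the commutators of $\theta_R$ with $D$, $D_0$ and $b$ have norm
$O(1/R)$. So, for $\eta\in\Dom D^*$, we have $\theta_R\eta\to\eta$ in the
graph norm of $D^*$. The operator $D-D_0$ is a matrix function of $q$ which
is bounded on compact sets. Hence $\theta_R\eta\in\Dom D_0^*$, and
$\theta_R\eta$ is a limit of vectors $\eta_j\in\cD$ in the graph norm of
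$D_0$. Then $\theta_{2R}\eta_j\to\theta_R\eta$ in the graph norm of $D^*$.
This proves essential self-adjointness.

On $\cD$ we have $\|D\eta\|^2=\|Q\eta\|^2+\|Q^*\eta\|^2$. This form is
invariant under the phase rotations generated by the fermion number, and so
is $H$. By (\ref{weitz}) it agrees on $\cD$ with the form sum. Now $\cD$ is a
form core for $H_1$, the operators $\theta_R$ tend strongly to $1$ in the
norm of the form sum, and $M$ is bounded on compact sets. So the same
two-step approximation shows that $\cD$ is a core for the form sum.

By (\ref{QJ}), $\omega\in\ker H_b$. Conversely, let $\eta\in\ker H_b$ and put
$y=e^W\eta$. As $\eta\perp Q^*\cD$ and $Q^*e^W=e^WQ_0^*$, we have
$\langle y,a^*(E^{1/2}f)gF\rangle=0$ for real $g\in C_c^\infty(\mathbb R^r)$,
$f\in\mathfrak d$ and $F\in\cP\cap\cB$. If $f\perp\vv$, the creation operator
commutes with $g$. The corresponding vectors $E^{1/2}f$ are dense in
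$(E^{-1/2}\vv)^\perp$, as this space has finite codimension. So $gy$ lies in
the Fock space over $E^{-1/2}\vv$, which means that $y$ depends on $q$ alone.
Taking $f=v_i$ and $F=|0\rangle$ now gives $\partial_iy=0$ in the sense of
distributions. Thus $y$ is constant.
\end{proof}

From now on $D$ denotes the closure. On $\Dom D$, the operator $Q$ is the part
of $D$ that raises the fermion number. Hence $Q$ commutes with $e^{-itH}$,
$Q^2=0$ on $\Dom H$, and $b^*b=H_b$.

\section{Third Quantized Noether's Charges}

In this section we define incoming and outgoing universes and the charges
they carry. We write $F_t=e^{-itH_0}F$ and $f_t=e^{-itE}f$.

\begin{lemma}\label{cook}
The limits $\Omega_\pm F=\lim_{t\to\pm\infty}e^{itH}JF_t$ exist for
$F\in\cP_c$ and extend to isometries of $\cH$. They intertwine $H_0$ with $H$
and $D_0$ with $D$.
\end{lemma}

\begin{proof}
For $f\in C_c^\infty(0,\infty)$, the overlaps of $f_t$ with $v_i$ and with
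$E^{\pm1/2}v_i$ decay faster than any power of $t$. In
$\langle F_t,gF_t\rangle$, with $g\in\cA$, we move annihilation operators to
the right and creation operators to the left. By (\ref{comm}), each
commutator with $g$ produces such an overlap. So this quantity is bounded in
$t$, and
\begin{equation}\label{mix}
\langle F_t,gF_t\rangle\to\|F\|^2\langle0|g|0\rangle\qquad(t\to\pm\infty).
\end{equation}
From (\ref{QJ}) we obtain
\begin{equation}
HJ-JH_0=J\big[\sqrt2\,\partial_iW\,a(E^{1/2}v_i)+\psi_i^*M_{ij}\psi_j\big].
\end{equation}
On $F_t$, the annihilation operator in each term produces a rapidly decaying
overlap. The remaining vector has bounded norm by (\ref{mix}). So the
derivative of $e^{itH}JF_t$ is integrable, and the limits exist and
intertwine the Hamiltonians. They are isometric by (\ref{mix}) with $g=J^2$.
Likewise $(DJ-JD_0)F_t=\sqrt2J\,\partial_iW\,\psi_iF_t\to0$. As $D$ is
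closed, $D\Omega_\pm=\Omega_\pm D_0$ on the core $\cP_c$.
\end{proof}

We now define
\begin{equation}
\cS=\Omega_+^*\Omega_- .
\end{equation}
It commutes with $H_0$, $D_0$ and the fermion number. At this stage it is
only known to be a contraction.

Suppose that a compact connected Lie group $\mathcal G$ acts orthogonally on
$\mathbb R^d$ and preserves $\vv$ and $W$. Its second quantized
representation on $\cH$ preserves $\cD$, and commutes there with $D$, $D_0$
and $J$. By Lemma \ref{sa} it commutes with $e^{-itH}$, and hence with
$\Omega_\pm$ and $\cS$. Its self-adjoint generators are the Noether's charges
\begin{equation}
N_A=d\Gamma_b(iT_A)+d\Gamma_f(iT_A),
\end{equation}
where the $T_A$ generate the action on $\mathbb R^d$. Thus, these charges are
exactly conserved in the interacting quantum theory.

Some care is needed in gauging this symmetry, because a lattice operator such
as $E$ does not obey the Leibniz rule (compare \cite{kss}). Under a
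volume-dependent transformation $g_n$, the matrix of $E$ changes by
$E_{nm}(g_ng_m^{-1}-1)$. This vanishes for $n=m$. So a connection that acts
at each volume separately, as in \cite{sgfc,src}, can absorb it only if it
vanishes for all $n$ and $m$. Since
$\sum_mE_{nm}E_{m,n+1}=-\alpha_n\neq0$, this forces $g_n=g_{n+1}$. We
therefore gauge the transformations that depend on the clock only. The
connection along the clock is then a Lagrange multiplier, which imposes
$N_A=0$.

To impose this constraint cohomologically, we tensor the $\mathcal G$-finite
vectors $\eta\in\cH$ with polynomials in a ghost $C$, an anti-ghost
$\overline C$ and an auxiliary field $B$. We use the standard BRST and
anti-BRST transformations \cite{btm},
\begin{equation}
\begin{aligned}
s\,\eta&=-iC^AN_A\eta, & \overline s\,\eta&=-i\overline C^AN_A\eta,\\
s\,C&=-\tfrac12[C,C], & \overline s\,\overline C&=-\tfrac12[\overline C,\overline C],\\
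s\,\overline C&=B, & \overline s\,C&=-B-[\overline C,C],\\
s\,B&=0, & \overline s\,B&=-[\overline C,B].
\end{aligned}
\end{equation}
They satisfy $s^2=\overline s^2=s\overline s+\overline ss=0$. The pair
$(\overline C,B)$ is contractible for $s$, and the pair $(C,\overline sC)$ is
contractible for $\overline s$. So both cohomologies at ghost number zero
equal the space of singlets,
$\cH_{phys}=\{\eta:N_A\eta=0\}$, whose inner product is positive. As $\cS$
commutes with $\mathcal G$, it commutes with $s$ and $\overline s$, and
$\cH_{phys}$ reduces it.

\section{Unitarity in the Multiverse}

In this section we prove that the incoming and the outgoing states are both
complete. We define the threshold by
\begin{equation}\label{threshold}
\lambda_*=\inf\Big\{x>0:\ \exists\,v\in\vv\setminus\{0\},\ v(x)=0,\
\int_0^\infty|v(k)|^2\Big[\frac1{k-x}+\frac1\mu\Big]dk\leq0\Big\},
\end{equation}
with $\inf\emptyset=\infty$. It depends only on $\vv$ and $\mu$, and it is
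evaluated in the Appendix. In particular, it is always positive, and it is
infinite for a single volume even when $\mu=\infty$.

\begin{theorem}\label{main}
Let $W$ satisfy (\ref{convex}). Then $\Omega_+$ and $\Omega_-$ map
$\Ran1_{[0,\lambda_*)}(H_0)$ onto $\Ran1_{[0,\lambda_*)}(H)$. Hence $\cS$ is
unitary on $\Ran1_{[0,\lambda_*)}(H_0)$, and on the physical states in this
space.
\end{theorem}

We first turn (\ref{threshold}) into an inequality for the matrix
$G(z)=\Pi(E-z)^{-1}\Pi$ on $\vv$. The function $|v(k)|^2$, extended by zero
to $k<0$, is $C^1$ and decays rapidly. So $G$ extends continuously to the
closed upper half plane, and for real $x$ we have
$\langle v,\Im G(x)v\rangle=\pi|v(x)|^2$. We claim that for each
$\lambda<\lambda_*$ there are $\tau,\delta,\epsilon_0>0$ such that
\begin{equation}\label{popov}
\frac1\mu+\Re G(x+i\epsilon)+\tau\Im G(x+i\epsilon)\geq\frac{\delta}{1+|x|}
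\qquad(x\leq\lambda,\ 0\leq\epsilon\leq\epsilon_0).
\end{equation}
Indeed, consider the compact set $-1\leq x\leq\lambda$, $\|v\|=1$. On it the
function $\mu^{-1}+\langle v,\Re G(x)v\rangle$ is positive wherever the
non-negative function $\langle v,\Im G(x)v\rangle$ vanishes. This is clear
for $x\leq0$, and it follows from (\ref{threshold}) for $x>0$. So the left
side of (\ref{popov}) is uniformly positive there for large $\tau$, and by
continuity it remains so for small $\epsilon$. For $x\leq-1$ and
$\epsilon\leq1$, we have $\Im G\geq0$ and
$\Re G(x+i\epsilon)\geq\frac12G(x)\geq\frac12(\|\Pi E\Pi\|+|x|)^{-1}$, by
Jensen's inequality. This proves (\ref{popov}).

Next we follow one tagged universe. Everything else is described by an
arbitrary self-adjoint operator $h\geq0$ on a Hilbert space $\mathcal K$. We
write $\|\cdot\|_\pm=\|(1+h)^{\pm1/2}\cdot\|$. Let $X=\Dom[h]\otimes\vv$ with
the norm $\|\cdot\|_+$, and let $X^*$ be its dual, with the norm
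$\|\cdot\|_-$.

\begin{lemma}\label{tag}
Let $M$ be self-adjoint on $\mathcal K\otimes\vv$, with $0\leq M\leq\mu$ and
with $X\cap\Dom[M]$ dense in $X$. On $\mathcal K\otimes\hh$, let $K_0=h+E$,
and let $K$ be the form sum of $K_0$ and $\Pi M\Pi$. Let
$0<\lambda<\lambda_*$.

(a) For $\Xi\in\Ran1_{[0,\lambda]}(K)$, the limits
$Z_\pm\Xi=\lim_{t\to\pm\infty}e^{itK_0}e^{-itK}\Xi$ exist in the form norm of
$K_0$. The maps $Z_\pm$ are isometric and intertwine $K$ with $K_0$.

(b) If $\chi\in C_c^\infty(\mathbb R)$ vanishes on $[\lambda,\infty)$, then
$Z_\pm\chi(K)$ preserves $\Dom(1\otimes E^{-1/2})$.
\end{lemma}

\begin{proof}
For $\eta\in\Dom K$ and $\zeta\in X\cap\Dom[M]$, we have
$M[\zeta,\Pi\eta]=\langle\zeta,K\eta\rangle-K_0[\zeta,\eta]$. This is bounded
by $C\|\zeta\|_+\|(K+1)\eta\|$. So it equals $\langle\zeta,U\eta\rangle$ for
a unique $U\eta\in X^*$. As $\Dom[K]$ is dense in $\Dom[K_0]$, we obtain
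\begin{equation}\label{U}
K\eta=K_0\eta+U\eta,\qquad\|U\eta\|_-\leq C\|(K+1)\eta\|,
\end{equation}
where the first identity holds in the dual of $\Dom[K_0]$. We also have
\begin{equation}\label{pos}
\langle U\eta,\Pi\eta\rangle=M[\Pi\eta]\geq\mu^{-1}\|U\eta\|^2 .
\end{equation}
For $\mu=\infty$ the right side is read as zero. For $\mu<\infty$ we have
$U\eta=M\Pi\eta$, and we use $M^2\leq\mu M$.

Let $\rho=1$ or $\rho=(E+\gamma)^{-1/2}$ with $\gamma>0$. The functions
$|v_i(k)|^2$ and $|v_i(k)|^2/k$ are bounded. So Plancherel's theorem gives,
uniformly in $\gamma$,
\begin{equation}\label{free}
\int_{\mathbb R}\|\Pi\rho\,e^{-itK_0}Y\|_+^2\,dt\leq C\|Y\|_+^2 .
\end{equation}

Now choose $\lambda'\in(\lambda,\lambda_*)$, and use (\ref{popov}) with
$\lambda'$. Let $z=x+i\epsilon$, with $-1\leq x\leq\lambda'$ and
$0<\epsilon\leq\epsilon_0$. Put $\eta=(K-z)^{-1}\Xi$ and $u=U\eta$. Then
(\ref{U}) gives
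\begin{equation}\label{res}
\eta=(K_0-z)^{-1}(\Xi-u),\qquad
\Pi\eta+G(z-h)u=\Pi(K_0-z)^{-1}\Xi .
\end{equation}
We pair the second equation with $u$, and add $\tau$ times its imaginary part
to its real part. As $h\geq0$, the real part of $z-h$ never exceeds
$\lambda'$. So (\ref{popov}), (\ref{pos}) and the spectral theorem for $h$
bound the left side from below by $\delta(2+\lambda')^{-1}\|u\|_-^2$. Thus,
\begin{equation}\label{key}
\|U(K-z)^{-1}\Xi\|_-\leq C\|\Pi(K_0-z)^{-1}\Xi\|_+ .
\end{equation}
No smallness of $M$ has been used. The same bound holds at $\bar z$, with
$-\tau$ in place of $\tau$.

The square of the right side of (\ref{key}) has integral at most
$C\|\Xi\|^2$ over $-1\leq x\leq\lambda'$, uniformly in $\epsilon$. On the
subspace $h\leq\lambda'+1$ this follows from (\ref{free}). On its complement
$(1+h)^{1/2}(K_0-z)^{-1}$ is uniformly bounded. Now let
$\Xi\in\Ran1_{[0,\lambda]}(K)$. For $x\notin[-1,\lambda']$, (\ref{U}) bounds
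the left side of (\ref{key}) by $C\|\Xi\|/\operatorname{dist}(x,[0,\lambda])$.
Applying Plancherel's theorem and letting $\epsilon\to0$, we find that
$u(t)=Ue^{-itK}\Xi$ satisfies
\begin{equation}\label{smooth}
\int_{\mathbb R}\|u(t)\|_-^2\,dt\leq C\|\Xi\|^2 .
\end{equation}

Put $y_t=e^{itK_0}e^{-itK}\Xi$. For $Y\in\Dom[K_0]$, (\ref{U}) gives
\begin{equation}\label{duh}
\langle Y,y_t-y_{t'}\rangle=-i\int_{t'}^t
\langle\Pi e^{-i\sigma K_0}Y,u(\sigma)\rangle\,d\sigma .
\end{equation}
As $M\geq0$, we have $K_0[y_t]\leq K[\Xi]$. So we may take $Y=y_t-y_{t'}$,
and (\ref{free}) and (\ref{smooth}) show that $y_t$ converges in norm as
$t\to\pm\infty$. The limits are isometric and intertwine the two evolutions.
Hence $K_0[Z_\pm\Xi]=K[\Xi]\geq K_0[y_t]$. Since $y_t$ also converges weakly
in $\Dom[K_0]$, it converges in the form norm. This proves (a).

For (b), the operator $E^{-1/2}\Pi$ is bounded. So (\ref{U}) and the first
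equation in (\ref{res}) give
\begin{equation}
\big\|E^{-1/2}\big[(K-z)^{-1}-(K_0-z)^{-1}\big]\big\|\leq C|\Im z|^{-2}
\end{equation}
for non-real $z$ in any bounded set. The Helffer--Sj\"ostrand formula
\cite[Ch.~2]{davies} writes $\chi(K)$ as an integral of $(K-z)^{-1}$ against
a compactly supported function that is $O(|\Im z|^2)$ and depends only on
$\chi$. Hence $E^{-1/2}[\chi(K)-\chi(K_0)]$ is bounded, and $\chi(K)$
preserves $\Dom E^{-1/2}$. It remains to treat
$\Xi\in\Ran1_{[0,\lambda]}(K)\cap\Dom E^{-1/2}$. Let
$\rho=(E+\gamma)^{-1/2}$ and $Y=\rho Z_\pm\Xi$, so that
$\|Y\|_+\leq(1+\lambda)^{1/2}\|Y\|$. We apply (\ref{duh}) to $\rho Y$, with
$t'=0$ and $t\to\pm\infty$. By (\ref{free}) and (\ref{smooth}),
$\|Y\|^2\leq\|Y\|(\|E^{-1/2}\Xi\|+C\|\Xi\|)$. Letting $\gamma\to0$ proves
(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We fix one direction of time and omit the index $\pm$. For
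$0<\lambda<\lambda_*$, let $\cH_\lambda=\Ran1_{[0,\lambda]}(H)$ and
$\cB_\lambda=\cH_\lambda\cap\cB$. By Lemma \ref{cook}, it is enough to show
that $\Omega^*$ is injective on each $\cH_\lambda$.

\emph{Step 1: the fermions escape.} On $\cB\otimes\hh^{\otimes p}$ consider
the form sums
\begin{equation}
K^{(j)}=H_b+\sum_{l=1}^pE_l+\sum_{l=1}^jM_l,\qquad0\leq j\leq p,
\end{equation}
where the index $l$ labels the factor of $\hh$. Lemma \ref{tag} applies to
the pair $K^{(j-1)}$, $K^{(j)}$, with
$h=H_b+\sum_{l\neq j}E_l+\sum_{l<j}M_l\geq0$. The density hypothesis holds
because $\theta_R\to1$ strongly on $\Dom[h]$ and $M\theta_R$ is bounded. Each
limit preserves the energy, so the $p$ limits can be composed. The operators
$K^{(0)}$ and $K^{(p)}$ commute with permutations, and by Lemma \ref{sa} they
restrict to $H_1$ and $H$ on antisymmetric tensors. Thus,
$Z=\lim e^{itH_1}e^{-itH}$ exists on $\cH_\lambda$. It is an isometry into
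$\cB_\lambda\otimes\mathcal F$.

Let $\Omega_b$ be the restriction of $\Omega$ to $\cB$. As $J$ acts only on
$\cB$, we have $e^{itH_1}e^{-itH}\Omega F\to(\Omega_b\otimes1)F$ for
$F\in\cP_c$. Taking inner products gives
\begin{equation}\label{factor}
\Omega^*=(\Omega_b^*\otimes1)Z\qquad\text{on }\cH_\lambda .
\end{equation}
So it is enough to show that $\mathcal N=\cB_\lambda\cap\ker\Omega_b^*$ is
zero.

\emph{Step 2: supersymmetry tags a boson.} Let $K$ and $K_0=H_b+E$ be the
restrictions of $H$ and $H_1$ to the one-fermion space. The operator $b$
intertwines $H_b$ with $K$. So we can define
\begin{equation}
A=Zb:\ \cB_\lambda\to\cB_\lambda\otimes\hh .
\end{equation}
It intertwines $H_b$ with $K_0$, and $A^*A=H_b$. Its polar decomposition is
$A=TH_b^{1/2}=K_0^{1/2}T$. By Lemma \ref{sa}, $T$ vanishes on $\omega$ and is
isometric on $\omega^\perp$. These definitions are consistent for different
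$\lambda$.

We claim that $(A\otimes1)A\eta$ is symmetric in its two factors of $\hh$,
for $\eta\in\cB_\lambda$. On one-fermion states $Q$ is a multiple of the
antisymmetrization of $b\otimes1$. So $Q^2=0$ says that
$(b\otimes1)be^{-itH_b}\eta$ is symmetric. By Lemma \ref{tag}(a),
$be^{-itH_b}\eta=e^{-itK_0}A\eta+o(1)$ in the form norm of $K_0$, and
$b\otimes1$ is bounded in that norm. Hence
\begin{equation}
(b\otimes1)be^{-itH_b}\eta=(e^{-itK}\otimes e^{-itE})(b\otimes1)A\eta+o(1).
\end{equation}
We apply $e^{it(H_b+E_1+E_2)}$, which preserves the symmetry. The right side
then tends to $(A\otimes1)A\eta$, and the claim follows. As $\Ran A$ is dense
in $\Ran T$, the vector $(A\otimes1)T\eta$ is symmetric too.

\emph{Step 3: only finitely many bosons can be tagged.} Define
\begin{equation}
\mathfrak n(\eta)=\|(1\otimes E^{-1/2})A\eta\|^2\in[0,\infty].
\end{equation}
When further factors of $\hh$ are present, $T$ and $\mathfrak n$ act on the
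factor $\cB_\lambda$. Using $A=K_0^{1/2}T$, then $A^*A=H_b$, and then the
symmetry from Step 2, we get
\begin{equation}
\begin{aligned}
\mathfrak n(\eta)&=\|T\eta\|^2+\|(H_b^{1/2}\otimes E^{-1/2})T\eta\|^2\\
&=\|T\eta\|^2+\|(1\otimes1\otimes E^{-1/2})(A\otimes1)T\eta\|^2
=\|T\eta\|^2+\mathfrak n(T\eta).
\end{aligned}
\end{equation}
By iteration,
\begin{equation}\label{count}
\sum_{j\geq1}\|T^j\eta\|^2\leq\mathfrak n(\eta).
\end{equation}
Choose $\chi\in C_c^\infty(-\infty,\lambda_*)$ equal to $1$ on $[0,\lambda]$.
For $F\in\cP\cap\cB$, the vector
$bF=Q_0F+2^{-1/2}\partial_iW\,F\otimes v_i$ lies in
$\Dom(1\otimes E^{-1/2})$. As $A\chi(H_b)F=Z\chi(K)bF$, Lemma \ref{tag}(b)
gives $\mathfrak n(\chi(H_b)F)<\infty$. So $\|T^j\chi(H_b)F\|\to0$ by
(\ref{count}). The vectors $\chi(H_b)F$ approximate every vector of
$\cB_\lambda$, and $T$ is a contraction. Thus,
\begin{equation}\label{zero}
\|T^j\eta\|\to0\qquad\text{for all }\eta\in\cB_\lambda .
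\end{equation}

\emph{Step 4: completeness.} Let $\eta\in\mathcal N$. As $\Omega$ intertwines
$D_0$ with $D$, we have $\Omega^*b\eta=\Omega^*D\eta=0$. By (\ref{factor}),
$(\Omega_b^*\otimes1)A\eta=0$, so $A\eta\in\mathcal N\otimes\hh$. The space
$\mathcal N$ reduces $H_b$, and it is orthogonal to
$\omega=\Omega_b|0\rangle$. So $T$ maps $\mathcal N$ isometrically into
$\mathcal N\otimes\hh$, and $\|T^j\eta\|=\|\eta\|$ for all $j$. By
(\ref{zero}), $\eta=0$.
\end{proof}

Thus, below $\lambda_*$ the interacting Hamiltonian is unitarily equivalent to
the free one, and $\omega$ is its only bound state there. In the same range,
$N_A=\Omega_\pm N_A\Omega_\pm^*$. So the Noether's charge of any such state
is carried entirely by its incoming universes, and also entirely by its
outgoing ones.

\section{Creation of Universes}

In this section we show that the number of universes is not conserved. Let
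$\vv=v\otimes\mathbb C^d$, where either $v=e_n$ or $v$ has no zero in
$(0,\infty)$. Then $\lambda_*=\infty$ for $\mu=\infty$, by the Appendix. The
statement below concerns the Fock space, before the singlet constraint is
imposed.

\begin{theorem}\label{create}
If $W$ is convex and is not a polynomial of degree at most two, then there is
an $f$ such that $\cS\psi^*(f)|0\rangle$ has a non-zero component with more
than one universe.
\end{theorem}

\begin{proof}
Suppose there is no such $f$. Here $G$ is a scalar function. Let $k_0\geq0$
be the largest zero of $v$. Take $f=f_0\otimes\varepsilon$, where
$\varepsilon$ is a unit vector and $f_0\neq0$ is smooth with compact support
in $(R+k_0,\infty)$. Put $\Xi=\Omega_-\psi^*(f)|0\rangle$. By Step 1 above,
$Z_-\Xi=\omega\otimes f$. By Theorem \ref{main} and our supposition, also
$Z_+\Xi\in\omega\otimes\hh$.

Let $\xi(t)=\Pi e^{-itK}\Xi$ and $u(t)=Ue^{-itK}\Xi$. A prime will denote the
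component orthogonal to $\omega$, and we write $\xi=\omega\otimes c+\xi'$.
Let $c_0(t)=\Pi f_t$, which is a non-zero scalar function times
$v\otimes\varepsilon$. Norms of functions of $t$ will be $L^2(dt)$ norms. We
take $t'\to-\infty$ in (\ref{duh}) and Fourier transform in $t$. This is
allowed by (\ref{smooth}), since $\langle v,e^{-itE}v\rangle=O(|t|^{-3})$.
We obtain
\begin{equation}\label{ft}
\hat\xi(x)=\omega\otimes\hat c_0(x)-G(x-H_b)\hat u(x),
\end{equation}
where every term vanishes for $x$ outside the support of $f_0$.

Let $y(t)=\langle\omega|e^{-itK}\Xi\rangle\in\hh$. As
$\langle\xi,u\rangle$ is real, (\ref{U}) gives
$\frac d{dt}\|y(t)\|^2=-2\Im\langle\xi',u'\rangle$. But $\|y(t)\|\to\|f\|$ as
$t\to\pm\infty$. So (\ref{ft}) gives
$\int\langle\hat u',\Im G(x-H_b)\hat u'\rangle dx=0$. Thus, $\hat u'(x)$ and
$\hat\xi'(x)$ lie in the spectral subspace where $\Im G(x-H_b)=0$. On this
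subspace $x-H_b\leq k_0$, so $H_b\geq R$. On it we also have
$G\geq\delta[(1+H_b)^{-1}+G^2]$, by (\ref{popov}) and the boundedness of $G$,
with a new $\delta>0$ that does not depend on $R$. Hence
\begin{equation}
\begin{aligned}
\delta\big(\|u'\|_-^2+\|\xi'\|^2\big)&\leq-\int\langle\xi',u\rangle\,dt\\
&=-\int\big(M[\xi']+\langle\xi',M(\omega\otimes c)\rangle\big)dt
\leq\epsilon_R\|\xi'\|\,\|c\| .
\end{aligned}
\end{equation}
Here $\epsilon_R$ is the norm of
$w\mapsto1_{[R,\infty)}(H_b)M(\omega\otimes w)$ on $\vv$, which tends to
zero. So $\|u'\|_-+\|\xi'\|=o(1)\|c\|$ as $R\to\infty$.

The $\omega$ component of (\ref{ft}) is
$\hat c-\hat c_0=-G(x)\langle\omega|\hat u\rangle$. We have
$\|\langle\omega|u\rangle\|\leq C\|\xi\|\leq C'\|c\|$, and $G(x)\to0$ as
$x\to\infty$. So $\|c-c_0\|=o(1)\|c_0\|$. Now let
$\zeta\in\cD\cap(\cB\otimes\vv)$ be orthogonal to $\omega\otimes\vv$. Then
\begin{equation}
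\langle\zeta,M(\omega\otimes c)\rangle
=\langle\zeta,u'\rangle-\langle M\zeta,\xi'\rangle ,
\end{equation}
and the right side has norm $o(1)\|c_0\|$. Dividing by $\|c_0\|$ and letting
$R\to\infty$ gives
$\langle\zeta,M(\omega\otimes v\otimes\varepsilon)\rangle=0$. As $\zeta$ and
$\varepsilon$ are arbitrary, each $M_{ij}\omega$ is a multiple of $\omega$.
Since $\omega>0$, the Hessian of $W$ is constant, which is a contradiction.
\end{proof}

\section{Conclusion}

We have constructed an interacting super-group field cosmology together with
its incoming and outgoing states, and proved that these states are complete
below $\lambda_*$. So, in this model, the unitarity that was an input in
\cite{src} follows from the dynamics. For example, take $W=\kappa|q|^4$ at
any one volume, with any $\kappa>0$. Its $\cS$-matrix is unitary on the whole
Fock space, creates universes, and conserves the supercharge and the $SO(d)$
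Noether's charges. It is also unitary on the BRST and the anti-BRST
cohomology at ghost number zero.

Our model differs from that of \cite{src} in its gauge sector. The gauge
transformations depend only on the clock, and the interaction comes from a
superpotential. Volume-dependent transformations could be restored by putting
group elements on the links of the volume lattice. We have not treated a
Yang--Mills term for such links. We have also not treated non-convex
superpotentials or vertices of infinite rank. Above a finite $\lambda_*$
bound states can occur, and it would be interesting to prove completeness
there with the bound states included among the asymptotic states.

\section*{Appendix}

Here we evaluate the threshold (\ref{threshold}). For $v\in\vv$ with
$v(x)=0$, we write $\gamma_x(v)=\int_0^\infty|v(k)|^2(k-x)^{-1}dk$.

\emph{Any vertex.} As $G$ is continuous and $G(0)>0$, we have $\lambda_*>0$.
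As $G$ vanishes at $\pm\infty$, it is bounded on the real axis. So
$\lambda_*=\infty$ whenever $\mu\sup_x\|G(x)\|<1$.

\emph{One smeared vertex.} Let $\vv=v\otimes\mathbb C^d$, where $v$ has no
positive zero. Then the set in (\ref{threshold}) is empty, and
$\lambda_*=\infty$ for every $\mu$. An example is
$v\propto e^{-\beta E^2}e_1$ with $\beta>0$, which involves infinitely many
volumes.

\emph{One volume.} The ratio $e_n/e_1$ is a polynomial of degree $n-1$ in
$k^2$. So, if $v$ involves only the volumes $n\leq L$ and $v(x)=0$ for some
$x>0$, then $v=(E^2-x^2)w$, where $w$ involves only the volumes $n<L$. From
$(k-x)^{-1}=(k+x)^{-1}+2x(k^2-x^2)^{-1}$, we get
\begin{equation}\label{gam}
\gamma_x(v)=\langle v,(E+x)^{-1}v\rangle+2x\langle w,v\rangle .
\end{equation}
If $I=\{L\}$ in (\ref{vertex}), then $w\perp v$ and $\gamma_x(v)>0$. Thus
$\lambda_*=\infty$ for every $\mu$.

\emph{Several volumes.} Let $I\subset\{1,\dots,L\}$ with $L\geq2$. Put
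$y_n=\sqrt n\,w_n$, so that $y_0=y_L=0$. By (\ref{theta}),
$\|Ew\|^2=\sum_{n\geq0}(n+\frac12)|y_{n+1}-y_n|^2$. The Cauchy--Schwarz
inequality gives
$|y_n|^2\leq\|Ew\|^2\sum_{j=n}^{L-1}(j+\frac12)^{-1}\leq\|Ew\|^2\ln(L/n)$.
Hence
\begin{equation}
\|w\|^2=\sum_{n=1}^{L-1}\frac{|y_n|^2}n
\leq\big(\ln L+\tfrac12\ln^2L\big)\|Ew\|^2 .
\end{equation}
As $\langle w,v\rangle=\|Ew\|^2-x^2\|w\|^2$, equation (\ref{gam}) shows that,
for every $\mu$,
\begin{equation}
\lambda_*\geq\big(\ln L+\tfrac12\ln^2L\big)^{-1/2}.
\end{equation}

\emph{Optimality.} Let $I=\{1,\dots,L\}$ and $\lambda>\lambda_*$. Then there
are $0<x<\lambda$ and $v=(E^2-x^2)w\neq0$ in $\vv_I$ with
$\gamma_x(v)+\|v\|^2/\mu\leq0$. Passing to the real or the imaginary part, we
may take $v$ real. We may also assume that $\gamma_x(v)<0$. This is automatic
for $\mu<\infty$. For $\mu=\infty$ we keep $w$ fixed and increase $x$
slightly, since
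\begin{equation}
x^{-2}\gamma_x\big((E^2-x^2)w\big)
=\langle w,(x^{-2}E^3+x^{-1}E^2-E-x)w\rangle
\end{equation}
is strictly decreasing in $x$. Now the constant matrix
$M=-|v\rangle\langle v|/\gamma_x(v)$ satisfies (\ref{convex}). The function
$f=(E+x)w$ obeys $(E-x)f=v$ and $\langle v,f\rangle=\gamma_x(v)$, so
$(E+M)f=xf$. For $W=\frac12q\cdot Mq$, the state $\psi^*(f)\omega$ is
therefore an eigenvector of $H$ with energy $x$. As $H_0$ has no positive
eigenvalue, this state is orthogonal to $\Ran\Omega_\pm$. Thus, the
completeness statement of Theorem \ref{main} fails if $\lambda_*$ is replaced
by any larger number.

\end{document}
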